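\documentclass[11pt]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amssymb,mathrsfs,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title[The commutator map of the backward shift]{A contractive factor of the commutator map of the backward shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gilmore, Saksman and Tylli proved that the commutator map induced by a scalar multiple of the backward shift, or by a polynomial in it, is not hypercyclic on the compact operators on $\ell^2$.
We give a proof in a few lines by exhibiting a contraction as a factor of this map.
The argument applies to every Banach ideal, and a variant of it covers weighted backward shifts.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathscr{L}(X)$ and $\mathscr{K}(X)$ denote the bounded and the compact linear operators on a Banach space $X$. Each $T \in \mathscr{L}(X)$ gives rise to the \emph{commutator map}
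\begin{equation*}
\Delta_T(A) = TA - AT = L_T(A) - R_T(A), \quad A \in \mathscr{L}(X),
\end{equation*}
which leaves every ideal of $\mathscr{L}(X)$ invariant. Recall that a bounded operator $U$ on a Banach space is \emph{hypercyclic} if some orbit $\{U^n x : n \geq 0\}$ is dense in that space.

Let $B$ be the backward shift on $\ell^2$. Rolewicz~\cite{Rol69} showed that $cB$ is hypercyclic for $\lvert c \rvert > 1$, and by the work of Bonet et al.~\cite{BMP04} the multiplier $L_{cB}$ is then hypercyclic on $\mathscr{K}(\ell^2)$. Gilmore, Saksman and Tylli~\cite{GST} found that commutator maps behave differently. Their main theorem says that $\Delta_{cB}$ is not hypercyclic on $\mathscr{K}(\ell^2)$ for any scalar $c$, and they extend it to $\Delta_{p(B)}$ for polynomials $p$. Related results on the maps $L_T - R_U$ were obtained by Gilmore~\cite{Gil19}.

The purpose of this note is to give a simpler proof of their theorem. The argument in~\cite{GST}, which is the only earlier one known to us, attaches an analytic function to each subdiagonal of a putative hypercyclic vector. Compactness makes the distant subdiagonals small, and a contradiction comes from comparing two estimates for an approximation of a rank one projection. We show instead that for $0 < t < 1$ the operator
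\begin{equation*}
p(B) - p(tB)
\end{equation*}
is a factor of $\Delta_{p(B)}$. For $t$ close to $1$ this is a contraction, and the theorem follows.

Section~\ref{sec:background} fixes the notation. Section~\ref{sec:main} contains the proof, which relies on no earlier result, followed by an account of the ideas it borrows. In Section~\ref{sec:weighted} we treat weighted shifts.

\section{Background and Setting} \label{sec:background}

From now on $X$ is $c_0$ or $\ell^q$, where $1 \leq q < \infty$, with unit vector basis $(e_k)_{k \geq 1}$ and coordinate functionals $(e_k^*)_{k \geq 1}$. The backward shift $B \in \mathscr{L}(X)$ is given by
\begin{equation*}
Be_1 = 0, \qquad Be_{k+1} = e_k \quad (k \geq 1),
\end{equation*}
and $\lVert B \rVert = 1$. We write $x^* \otimes x$ for the operator $y \mapsto x^*(y)x$.

By a \emph{Banach ideal} we mean a two-sided ideal $J \subset \mathscr{L}(X)$ that contains the rank one operators and carries a complete norm $\lVert \, \cdot \, \rVert_J$, which dominates the operator norm and makes every $L_T$ and $R_T$ bounded on $J$. This includes the Banach ideals of~\cite{GST}. The reader may keep in mind $X = \ell^2$ and $J = \mathscr{K}(\ell^2)$ with the operator norm.

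An operator $C \in \mathscr{L}(X)$ is a \emph{factor} of $U \in \mathscr{L}(J)$ if $\Psi U = C \Psi$ for some bounded linear surjection $\Psi \colon J \to X$. In this case $\Psi(U^n A) = C^n \Psi(A)$ for all $n$, so $\Psi$ carries a dense orbit of $U$ to a dense orbit of $C$. This is an instance of Shapiro's comparison principle (cf.~\cite[Section 1.1.1]{BM09}).

\section{The Commutator Map of the Backward Shift} \label{sec:main}

The following statement contains Theorems 5.1 and 5.3, Remark 5.2 and Corollary 5.4 of~\cite{GST}.

\begin{thm} \label{thm:main}
Let $p$ be a polynomial and $J \subset \mathscr{L}(X)$ a Banach ideal. Then $\Delta_{p(B)}$ is not hypercyclic on $J$. In particular, $\Delta_{cB}$ is not hypercyclic on $\mathscr{K}(\ell^2)$ for any scalar $c$.
\end{thm}

\begin{proof}
Since $p(tB) \to p(B)$ in norm as $t \to 1$, we may fix $0 < t < 1$ such that $C = p(B) - p(tB)$ satisfies $\lVert C \rVert \leq 1$. Define $\Psi \colon J \to X$ by
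\begin{equation*}
\Psi(A) = \sum_{k=0}^\infty (tB)^k A e_{k+1}.
\end{equation*}
This linear map is bounded, as $\lVert \Psi(A) \rVert \leq \lVert A \rVert / (1-t)$, and it is onto, as $\Psi(e_1^* \otimes x) = x$. Moreover,
\begin{equation*}
\Psi(BA) = B\,\Psi(A), \qquad
\Psi(AB) = \sum_{k=1}^\infty (tB)^k A e_k = tB\,\Psi(A).
\end{equation*}
Iterating these two identities and taking linear combinations, we get
\begin{equation} \label{eq:factor}
\Psi\bigl(p(B)A - A\,p(B)\bigr) = p(B)\Psi(A) - p(tB)\Psi(A) = C\,\Psi(A).
\end{equation}
Thus $C$ is a factor of $\Delta_{p(B)}$. All orbits of the contraction $C$ are bounded, so no orbit of $\Delta_{p(B)}$ is dense.
\end{proof}

\begin{rmk}
The map $\Psi$ has two sources. Firstly, $R_B$ acts as a forward shift on the sequence of columns $(Ae_1, Ae_2, \dotsc)$, and for $\lVert V \rVert < 1$ the map $(x_k)_{k \geq 0} \mapsto \sum_k V^k x_k$ intertwines the forward shift with $V$. This is the adjoint form of the construction in Rota's model theorem~\cite{Rot60}. We take $V = tB$, which commutes with $B$ and is close to it.

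Secondly, if $A = (a_{i,j})$ then
\begin{equation*}
\Psi(A) = \bigl(f_0(t), f_1(t), \dotsc \bigr), \qquad f_k(z) = \sum_{r=1}^\infty a_{k+r,r} z^{r-1},
\end{equation*}
and the $f_k$ are the functions used in~\cite{GST}. The observation that $\Delta_B$ multiplies them by $1-z$, and the idea of evaluating near $z = 1$, come from that paper. What we add is the factor relation~\eqref{eq:factor}, which handles all of them at once. It removes the use of compactness, the truncations and diagonal projections, and the approximation estimates. Polynomials and other ideals need no separate argument.
\end{rmk}

\begin{rmk}
For $p$ of degree $m$, the argument given for~\cite[Theorem 5.3]{GST} follows only the subdiagonal of index $mn$ through $n$ iterations. In general other subdiagonals also reach the main diagonal. For instance, if $p(z) = z + z^2$ then the main diagonal of $\Delta_{p(B)}(A)$ has the generating function $(1-z)f_1(z) + (1-z^2)f_2(z)$. Identity~\eqref{eq:factor} accounts for all such terms.
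\end{rmk}

\section{Commutator Maps of Weighted Shifts} \label{sec:weighted}

In this section we record an extension of Theorem~\ref{thm:main}. Given a bounded scalar sequence $(w_k)$, define the weighted backward shift $W \in \mathscr{L}(X)$ by $We_1 = 0$ and $We_{k+1} = w_k e_k$ for $k \geq 1$. Here we keep only the first coordinate of $\Psi$, which is a weighted trace.

\begin{prop}
Let $p$ be a polynomial and $J \subset \mathscr{L}(X)$ a Banach ideal. Then $\Delta_{p(W)}$ is not hypercyclic on $J$.
\end{prop}

\begin{proof}
Fix $0 < t < 1$ such that $C = p(W) - p(tW)$ satisfies $\lVert C \rVert \leq 1$, and define a non-zero bounded functional on $J$ by
\begin{equation*}
\varphi(A) = \sum_{k=1}^\infty t^{k-1} a_{k,k}, \quad \text{where } a_{i,j} = e_i^*(Ae_j).
\end{equation*}
The main diagonal of $WA$ is $(w_1 a_{2,1}, w_2 a_{3,2}, \dotsc)$, and that of $AW$ is the same sequence preceded by a zero. Hence $\varphi(AW) = \varphi(tWA)$ for all $A \in J$. By iteration and linearity $\varphi(A\,p(W)) = \varphi(p(tW)A)$, that is, $\varphi \circ \Delta_{p(W)} = \varphi \circ L_C$. Since $L_C$ commutes with $\Delta_{p(W)}$, induction on $n$ gives
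\begin{equation*}
\bigl\lvert \varphi\bigl(\Delta_{p(W)}^n(A)\bigr) \bigr\rvert = \lvert \varphi(C^n A) \rvert \leq \frac{\lVert A \rVert}{1-t}, \quad n \geq 0.
\end{equation*}
So $\varphi$ is bounded on each orbit, and no orbit is dense.
\end{proof}

We close with a question suggested by the proof of Theorem~\ref{thm:main}. The operators on $\ell^2$ that commute with $B$ are those of the form $f(B)$, where $f$ is a bounded analytic function on the unit disc. For such $f$ the norm $\lVert f(B) - f(tB) \rVert$ need not tend to zero as $t \to 1$, so our choice of $t$ may be unavailable. Does $\Delta_{f(B)}$ nevertheless always fail to be hypercyclic on $\mathscr{K}(\ell^2)$?

\begin{thebibliography}{9}

\bibitem{BM09}
F.~Bayart and \'E.~Matheron,
\emph{Dynamics of Linear Operators},
Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

\bibitem{BMP04}
J.~Bonet, F.~Mart\'{\i}nez-Gim\'enez and A.~Peris,
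Universal and chaotic multipliers on spaces of operators,
\emph{J. Math. Anal. Appl.} 297 (2004), 599--611.

\bibitem{Gil19}
C.~Gilmore,
Dynamics of generalised derivations and elementary operators,
\emph{Complex Anal. Oper. Theory} 13 (2019), 257--274; arXiv:1605.07409.

\bibitem{GST}
C.~Gilmore, E.~Saksman and H.-O.~Tylli,
Hypercyclicity properties of commutator maps,
\emph{Integral Equations Operator Theory} 87 (2017), 139--155.
Our numbering and comments refer to the version arXiv:1609.04986.

\bibitem{Rol69}
S.~Rolewicz,
On orbits of elements,
\emph{Studia Math.} 32 (1969), 17--22.

\bibitem{Rot60}
G.-C.~Rota,
On models for linear operators,
\emph{Comm. Pure Appl. Math.} 13 (1960), 469--472.

\end{thebibliography}

\end{document}
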